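\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\DeclareMathOperator{\tr}{tr}

\title[A short proof of the Cheng--Wei--Yamashiro gap theorem]
{A short proof of the Cheng--Wei--Yamashiro gap theorem
for complete minimal hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M^n$, $n\ge5$, be a complete minimal hypersurface of the unit sphere
with shape operator $h$, and suppose that $S=\tr h^2$ and $\tr h^3$ are
constant. Cheng, Wei and Yamashiro proved that $S>n$ implies
$S>1.8252\,n-0.712898$. We give a short proof of the stronger bound
$S\ge n(28n+24)/(15n+22)$, valid for $n\ge4$. If this bound failed, the
Laplacian of the bounded function $\tr h^4$ would be bounded below by a
positive constant, contradicting the Omori--Yau principle.
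\end{abstract}

\maketitle

\section{Introduction}

Let $M^n$ be a connected, minimally immersed hypersurface of the unit sphere
$\mathbb S^{n+1}$, with shape operator $h$. Put $S=\tr h^2$ and
$f_k=\tr h^k$. The scalar curvature is $n(n-1)-S$. The second gap problem,
part of Chern's conjecture, asks whether a constant value $S>n$ must satisfy
$S\ge2n$. Peng and Terng \cite{PT} found the first gap above $n$. For closed
$M$ with constant $f_3$, Yang and Cheng \cite{YC98} proved $S\ge\frac53n$.
Cheng, Wei and Yamashiro improved this bound and assumed only completeness.

\begin{thmA}[{\cite[Theorem 1.2]{CWY}}]
Let $M^n$, $n\ge5$, be a complete minimal hypersurface of $\mathbb S^{n+1}$
with $S$ and $f_3$ constant. If $S>n$, then $S>1.8252\,n-0.712898$.
\end{thmA}

For \emph{closed} $M$ with $S>n$ and $f_3$ constant, the sharp bound
$S\ge2n$ was recently proved by Guan \cite{Guan} and by Ge, Tan, Yan and
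Zhang \cite{GTYZ}. Their proofs are longer and integrate a Weitzenb\"ock
formula over $M$, so they do not cover the complete case. For complete $M$
with $n\ge4$ and no hypothesis on $f_3$, Cheng, Li, Wei and Yin \cite{CLWY}
obtained $S>\frac32n$, and Li, Xu, Xu and Zhao \cite{LXXZ} obtained
$S>\frac85n$. To our knowledge, Theorem~A is the best previous result under
its hypotheses, and the argument of \cite{CWY} is its only previous proof.

We give a much shorter proof of a stronger statement.

\begin{thmB}
Let $M^n$, $n\ge4$, be a complete minimal hypersurface of $\mathbb S^{n+1}$
with $S$ and $f_3$ constant. If $S>n$, then
\[
S\ \ge\ \frac{28n+24}{15n+22}\,n .
\]
\end{thmB}

Theorem~B implies Theorem~A in every dimension $n\ge5$. Indeed, the quadratic
\[
n(28n+24)-(15n+22)(1.83\,n-0.7)=0.55\,n^2-5.76\,n+15.4
\]
has discriminant $33.1776-33.88<0$, so
$S>1.83\,n-0.7>1.8252\,n-0.712898$. The asymptotic slope in Theorem~B is
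$28/15=1.866\ldots$; we do not reach the conjectured slope $2$.

\subsection*{What is new}
The proof in \cite{CWY} eliminates $f_3$ from its inequalities. This leaves
the gradient term $\sum(\lambda_i-\lambda_j)^2h_{ijk}^2$, where the
$\lambda_i$ are the principal curvatures. Controlling that term takes an
estimate from \cite{YC94}, a cube-root inequality for triples of principal
curvatures, six rounds of a numerical recursion, and case distinctions in
both $S/n$ and $n$.

We instead keep the constant $f_3$ and eliminate all gradient terms. The
result is the pointwise inequality \eqref{eq:key} below, which bounds
$\Delta f_4$ from below by an explicit \emph{constant}. None of the steps
just listed is then needed. We also use only the matrix $(h_{iijj})$ rather
than the symmetrization of $\nabla^2h$, and we take no limits of tensor
components.

Several ingredients are borrowed. The use of the components $h_{iijj}$ goes
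back to \cite{PT}, and the function $f$ below appears in \cite{YC98}. The
ideas of testing $\nabla^2h$ against products of $h$ with $I,h,h^2$, and of
applying the Omori--Yau principle to $f_4$, are taken from \cite{CWY}.
Identity \eqref{eq:I} also appears in \cite{GTYZ,Guan}. We derive everything
we use from the Gauss, Codazzi and Ricci equations, Simons' equation
$\Delta h=(n-S)h$ \cite{Simons}, and the following standard fact.

\medskip\noindent
\textbf{Omori--Yau principle} \cite{Omori,Yau}.
\emph{On a complete Riemannian manifold with Ricci curvature bounded below,
every $C^2$ function $F$ that is bounded above satisfies
$\inf\Delta F\le0$.}

\section{Standard formulas}

Assume that $S>n$ and $f_3$ are constant, and define the constants
\[
\mu=S-n,\qquad N=\mu S,\qquad s=\frac Sn,\qquad y=\frac{f_3}{S},\qquad
\rho=s+\frac{y^2}4 .
\]
We compute at an arbitrary point, in an orthonormal frame with
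$h_{ij}=\lambda_i\delta_{ij}$ at that point. A local unit normal suffices,
since $f_4$ and $\rho$ do not depend on its sign. Write
$h_{ijk}=\nabla_kh_{ij}$ and $h_{ijkl}=\nabla_l\nabla_kh_{ij}$. By the
Codazzi equation, both are symmetric in $i,j,k$. Put
\[
X_{ij}=h_{iijj},\qquad
A=\sum_{i,j,k}\lambda_i^2h_{ijk}^2,\qquad
B=\sum_{i,j,k}\lambda_i\lambda_jh_{ijk}^2 .
\]
Matrices carry the inner product $\langle X,Z\rangle=\sum_{i,j}X_{ij}Z_{ij}$.

The Ricci and Gauss equations give
\begin{equation}\label{eq:comm}
X_{ij}-X_{ji}=(\lambda_i-\lambda_j)(1+\lambda_i\lambda_j).
\end{equation}
Differentiating the constants $\tr h$, $\tr h^2$ and $\tr h^3$ twice in the
$j$th direction gives
\begin{equation}\label{eq:col}
\sum_iX_{ij}=0,\qquad
\sum_i\lambda_iX_{ij}=-\sum_{i,k}h_{ijk}^2,\qquad
\sum_i\lambda_i^2X_{ij}=-2\sum_{i,k}\lambda_ih_{ijk}^2 .
\end{equation}
By Simons' equation, $\sum_jX_{ij}=-\mu\lambda_i$. Summing \eqref{eq:col}
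over $j$ therefore gives
\begin{equation}\label{eq:mom}
\sum_{i,j,k}h_{ijk}^2=N,\qquad
\sum_{i,j,k}\lambda_ih_{ijk}^2=\tfrac12Ny .
\end{equation}
Simons' equation and the product rule also give
\begin{equation}\label{eq:lap}
\Delta f_4=8A+4B-4\mu f_4=3(A-2B)+5(A+2B)-4\mu f_4 .
\end{equation}
Finally, $\Delta|\nabla h|^2=0$ is the classical identity of Peng and Terng
\cite{PT}, whose proof we recall in the appendix:
\begin{equation}\label{eq:PT}
|\nabla^2h|^2=(S-2n)N+3(A-2B-N).
\end{equation}

\section{Proof of Theorem B}

\subsection*{Step 1: the Laplacian of $f_4$}
Let $a_i=\lambda_i^2-y\lambda_i-s$, so that
$\sum_ia_i=\sum_ia_i\lambda_i=0$. Consider the two nonnegative functions
\begin{align}
f&=\sum_ia_i^2=f_4-Sy^2-Ss,\label{eq:f}\\
D&=\frac13\sum_{i,j,k}
\Bigl(\lambda_i+\lambda_j+\lambda_k-\frac32y\Bigr)^2h_{ijk}^2
=A+2B-\frac34Ny^2,\label{eq:D}
\end{align}
where the last equality uses \eqref{eq:mom}.

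We compute $Q=\frac12\sum_{i,j}(X_{ij}-X_{ji})^2$ in two ways. First, by
\eqref{eq:comm}--\eqref{eq:mom},
\[
Q=\sum_{i,j}X_{ij}
\bigl(\lambda_i-\lambda_j+\lambda_i^2\lambda_j-\lambda_i\lambda_j^2\bigr)
=-N-2B+A .
\]
Second, \eqref{eq:comm} says that $X_{ij}-X_{ji}=b_i\lambda_j-\lambda_ib_j$,
where $b_i=a_i+s-1$. Since $\sum_ib_i\lambda_i=0$, we get
$Q=S\sum_ib_i^2=Sf+Sn(s-1)^2$. Hence
\begin{equation}\label{eq:Q}
Q=A-2B-N=Sf+N(s-1).
\end{equation}
In particular, $A-2B=Sf+Ns$. Substituting this, \eqref{eq:f} and
\eqref{eq:D} into \eqref{eq:lap} gives
\begin{equation}\label{eq:I}
\Delta f_4=(4n-S)f+5D-N\rho .
\end{equation}

\subsection*{Step 2: two bounds for $|X|^2$}
For $i\ne j$, the three components $h_{iijj}$, $h_{ijij}$, $h_{jiij}$ all
equal $X_{ij}$. Since $\frac12(X_{ij}-X_{ji})^2\le X_{ij}^2+X_{ji}^2$, it
follows that
\[
|\nabla^2h|^2\ \ge\ |X|^2+2\sum_{i\ne j}X_{ij}^2\ \ge\ |X|^2+Q .
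\]
Put $\gamma=2n+2-(n+2)s$. Then \eqref{eq:PT} and \eqref{eq:Q} give
\begin{equation}\label{eq:upper}
|X|^2\ \le\ (S-2n)N+2Q\ =\ 2Sf-N\gamma .
\end{equation}

For a lower bound we compare $X$ with the matrix
\[
Z_{ij}=a_i\lambda_j-\frac\mu n\,\lambda_i-\frac{\mu y}{2S}\,\lambda_i\lambda_j .
\]
(It is chosen to have the same skew part as $X$, and the same components
along the matrices $(\lambda_i)_{i,j}$ and $(\lambda_i\lambda_j)_{i,j}$.) The
three summands of $Z$ are mutually orthogonal, so
\[
|Z|^2=Sf+\mu^2s+\tfrac14\mu^2y^2=Sf+\mu^2\rho .
\]
By \eqref{eq:col} and \eqref{eq:mom}, their inner products with $X$ are
$-2B+\frac12Ny^2$, $\mu^2s$ and $\frac14\mu^2y^2$, respectively. Thus
$|X-Z|^2\ge0$ reads
\[
|X|^2\ \ge\ 2\langle X,Z\rangle-|Z|^2\ =\ -4B+Ny^2-Sf+\mu^2\rho .
\]
By \eqref{eq:D} and \eqref{eq:Q}, we have $-4B=Sf+Ns-D-\frac34Ny^2$.
Therefore
\begin{equation}\label{eq:lower}
|X|^2\ \ge\ (N+\mu^2)\rho-D\ =\ N(2s-1)\frac\rho s-D .
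\end{equation}
Comparing \eqref{eq:upper} and \eqref{eq:lower}, we obtain
\begin{equation}\label{eq:II}
2Sf+D\ \ge\ N\Bigl(\gamma+(2s-1)\frac\rho s\Bigr).
\end{equation}

\subsection*{Step 3: conclusion}
Suppose that the theorem fails. Then
\begin{equation}\label{eq:range}
1<s<\frac{28n+24}{15n+22}<\frac{2n+2}{n+2}<2 .
\end{equation}
The third inequality is equivalent to $n^2-3n-2>0$, which holds for $n\ge4$.
In particular, $\gamma>0$ and $0<\frac{4-s}{2s}<5$. Since $D\ge0$,
\eqref{eq:I} and \eqref{eq:II} show that at every point of $M$
\begin{equation}\label{eq:key}
\Delta f_4\ \ge\ \frac{4-s}{2s}\,(2Sf+D)-N\rho
\ \ge\ \frac N{2s}\,L\Bigl(\frac\rho s\Bigr),
\end{equation}
where $L$ is the affine function
\[
L(r)=(4-s)\gamma-(4s^2-9s+4)\,r .
\]

We claim that the constant $L(\rho/s)$ is positive. Minimality gives
$\lambda_i^2=(\sum_{j\ne i}\lambda_j)^2\le(n-1)(S-\lambda_i^2)$, that is,
$\lambda_i^2\le S-s$. Hence $f_4\le S(S-s)$, and $f\ge0$ yields
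$y^2\le S-2s$. So $\rho/s$ lies in the interval $[0,\frac{n+2}4]$. At its
endpoints, \eqref{eq:range} gives
\[
L(0)=(4-s)\gamma>0,\qquad
L\Bigl(\frac{n+2}4\Bigr)=\frac{28n+24-(15n+22)s}{4}>0 .
\]
This proves the claim, and so $\inf_M\Delta f_4>0$.

On the other hand, $f_4$ is smooth and bounded, $M$ is complete, and the
eigenvalues $n-1-\lambda_i^2$ of its Ricci tensor are at least $n-1-S$. This
contradicts the Omori--Yau principle, and proves Theorems B and A. \qed

\section*{Appendix: the Peng--Terng identity}

We include the classical computation behind \eqref{eq:PT}. Here repeated
indices are summed. The Gauss and Ricci equations are
\begin{gather*}
R_{ijkl}=\delta_{ik}\delta_{jl}-\delta_{il}\delta_{jk}
+h_{ik}h_{jl}-h_{il}h_{jk},\\
h_{ijkl}-h_{ijlk}=h_{mj}R_{mikl}+h_{im}R_{mjkl}.
\end{gather*}
Commute derivatives twice, passing from $h_{ijkll}$ to $h_{ijlkl}$ and then
to $h_{ijllk}=-\mu h_{ijk}$. Contracting with $h_{ijk}$ gives
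\[
h_{ijk}h_{ijkll}=-\mu N+4\,h_{ijk}h_{mjl}R_{mikl}
+h_{ijk}h_{ijm}R_{mlkl}+2\,h_{ijk}h_{mj}\nabla_lR_{mikl}.
\]
Since $\tr h$ and $S$ are constant, $h_{iik}=0$ and $h_{ij}h_{ijk}=0$. The
Gauss equation then gives $\nabla_lR_{mikl}=h_{il}h_{mkl}-h_{ml}h_{ikl}$, and
\begin{gather*}
h_{ijk}h_{mjl}R_{mikl}=N+B,\qquad
h_{ijk}h_{ijm}R_{mlkl}=(n-1)N-A,\\
h_{ijk}h_{mj}\nabla_lR_{mikl}=B-A .
\end{gather*}
As $|\nabla h|^2=N$ is constant,
\[
0=\tfrac12\Delta|\nabla h|^2=|\nabla^2h|^2+(2n+3-S)N-3(A-2B),
\]
which is \eqref{eq:PT}.

\end{document}
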